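\documentclass[11pt, onecolumn, journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}[1]{\par\smallskip\noindent\textbf{#1:}}{\hfill$\Box$\par\smallskip}

\newcommand{\ENC}{\mathit{Enc}}
\newcommand{\DEC}{\mathit{Dec}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Preal}{P_{\mathrm{REAL}}}
\newcommand{\Prp}{P_{\mathrm{RP}}}
\newcommand{\Pbl}{P_{\mathrm{BLIND}}}

\begin{document}
\title{On the Incompressibility of Block Ciphers in ECB Mode: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the theorem of Klinc, Hazay, Jagmohan, Krawczyk, and Rabin that a generic scheme for compressing the output of a secure block cipher without the key is exhaustive or computationally infeasible. A short proof is given, based on a comparison with an experiment in which the plaintext and the ciphertext are independent. One argument covers every error probability and needs no assumption on the preimage sets of the compression function. Further, it bounds the success of the decoder explicitly by that of exhaustive search.
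\end{abstract}

\section{Introduction}

This paper is concerned with compressing a ciphertext when the key is unavailable. A relay that forwards encrypted traffic faces this task: it may know that the plaintext is redundant, but only the recipient can decrypt. Johnson et al.~\cite{Johnson} observed that for the one-time pad the task is an instance of Slepian-Wolf coding~\cite{SW}. Klinc, Hazay, Jagmohan, Krawczyk, and Rabin~\cite{Klinc} carried this approach over to block ciphers in chaining modes, such as cipher block chaining (CBC).

The picture changes in electronic code book (ECB) mode, where a block is encrypted on its own. A decoder can then search through the likely plaintexts, or through the ciphertexts that match the compressed string. By~\cite[Theorem~3]{Klinc},\footnote{Statement numbers and comments refer to the 2010 arXiv version of~\cite{Klinc}.} no feasible scheme that treats a secure cipher as a black box improves on these two exhaustive strategies.

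To our knowledge, the only proof of this theorem is the original one~\cite[Appendix~C]{Klinc}. It draws a decoy plaintext and a decoy ciphertext, and builds a distinguisher that watches whether the decoder queries a true value or a decoy first. Decoding errors call for a modification of the distinguisher. Drawing the decoy ciphertext requires sampling from a preimage set of the compression function, which may be hard. A second distinguisher is therefore given for sets of known size, and a third, which compares running times, is sketched for the remaining case.

We give a proof with no decoys and no cases. Suppose that the decoder is handed the compression of a random block, unrelated to the plaintext and to the oracles. Its queries are then blind guesses, which cannot beat exhaustive search. For a random permutation of $N$ blocks, this experiment differs from the true one in a single factor: after $i$ unsuccessful queries, a given value of the ciphertext has probability $1/N$ instead of $1/(N-i)$. The theorem follows at once.

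The passage to a random permutation, and the insight that the decoder's run is then essentially independent of the plaintext, are due to~\cite{Klinc}. There the independence is treated as exact. It holds up to an error of $q/N$ for $q$ queries, and this unavoidable term appears in our bounds. Comparing two experiments by the ratio of their transcript probabilities is the simplest case of Patarin's H-coefficient technique~\cite{Patarin,CS}. Related bounds for search problems on a random permutation are obtained by reprogramming in~\cite{CHLYY}. We use no result of these papers in the proof.

Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:ecb} states the theorem, Section~\ref{sec:proof} contains its entire proof, and Section~\ref{sec:concl} concludes. Appendix~\ref{app:decoy} recovers the formulation with decoys, while Appendix~\ref{app:examples} explains two corrections that this formulation needs.

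\section{Preliminaries}
\label{sec:prelim}

We work in the model of~\cite{Klinc}. A block is an element of $\{0,1\}^m$, and $N=2^m$. A block cipher $B$ is a family of permutations $B_K$ of the blocks. The key $K$ is always chosen uniformly.

\smallskip
\begin{definition}[Secure Block Cipher]
The cipher $B$ is \emph{$(T,\eps)$-secure} if the acceptance probability of every algorithm that runs in time $T$ changes by at most $\eps$ when its oracles $(B_K,B_K^{-1})$ are replaced with $(\pi,\pi^{-1})$, for a uniformly random permutation $\pi$.
\end{definition}

\smallskip
\begin{definition}[Generic Post-Encryption Compression (PEC) Scheme]
Let $\cP$ be a distribution on blocks, let $C$ be a function on blocks, and let $D$ be a randomized algorithm with oracles $\ENC$ and $\DEC$. Draw $X$ from $\cP$ and set $Y=B_K(X)$. The pair $(C,D)$ is a \emph{generic $(B,\cP,\delta)$-PEC scheme} if $D$, given the input $C(Y)$ and the oracles $\ENC=B_K$, $\DEC=B_K^{-1}$, outputs $X$ with probability at least $1-\delta$.
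\end{definition}
\smallskip

Note that we ask for correctness only with the cipher $B$, and only on average over the key.

Each query, together with its answer, forms a plaintext-ciphertext \emph{pair}. Following~\cite{Klinc}, we assume that $D$ never obtains the same pair twice and that its output is the plaintext of one of its pairs. A table and at most one extra query enforce this. Also as in~\cite{Klinc}, a distinguisher is not charged for the call that produces $Y$ or for bookkeeping, such as storing, counting, and comparing queries.

The running time of $(C,D)$ is the worst-case time of $C$ plus the worst-case time of $D$ in the above experiment. Whenever we run $D$ on other inputs or oracles, we cut it off before it exceeds its bound on time or on the number of queries.

\section{Compressing in ECB Mode}
\label{sec:ecb}

Given $c=C(Y)$, the two exhaustive strategies of~\cite{Klinc} are the following.
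\begin{enumerate}
\item Encrypt the plaintexts one by one, the most likely first, as in optimal guessing~\cite{Massey}. This reaches $X$ within $a$ queries with probability
\[
\alpha_a=\max_{|U|\le a}\cP(U).
\]
\item Decrypt the elements of $C^{-1}(c)$ one by one. In any order, this reaches a uniformly distributed $Y$ within $b$ queries with probability
\[
\beta_b=\frac1N\sum_c\min\{b,|C^{-1}(c)|\}.
\]
\end{enumerate}
In~\cite{Klinc} a scheme is exhaustive when its decoder does not do significantly better than these strategies, a decoder being credited as soon as it asks for $\ENC(X)$ or $\DEC(Y)$. We require this at every stage of the search.

\smallskip
\begin{definition}[Exhaustive PEC Scheme]
\label{def:exh}
A generic PEC scheme is \emph{$\eta$-exhaustive} if, for all integers $a,b\ge0$,
\begin{equation}
\Pr\left[\begin{array}{l}
X\text{ is among the first $a$ queries of $D$ to }\ENC,\text{ or}\\
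Y\text{ is among the first $b$ queries of $D$ to }\DEC
\end{array}\right]\le\alpha_a+\beta_b+\eta.
\label{eq:exh}
\end{equation}
\end{definition}
\smallskip

For $b=0$ this says that the encryption queries are no better than strategy~1, up to $\eta$, whatever $D$ does with its other oracle. For $a=0$ it says the same of the decryption queries and strategy~2. With explicit parameters, Theorem~3 of~\cite{Klinc} reads as follows.

\smallskip
\begin{theorem}
\label{thm:main}
Let $B$ be $(T,\eps)$-secure, let $\cP$ be samplable in time $T/4$, and let $(C,D)$ be a generic $(B,\cP,\delta)$-PEC scheme whose decoder makes at most $q$ queries. Then $(C,D)$ is infeasible, in that its running time exceeds $T/4$, or it is $\eta$-exhaustive with
\[
\eta=\eps+q/N.
\]
\end{theorem}
\smallskip

Three comments are in order.

\begin{itemize}
\item[(a)] If a feasible decoder makes at most $a$ encryption and $b$ decryption queries, every correct run belongs to the event in~(\ref{eq:exh}). Hence $1-\delta\le\alpha_a+\beta_b+\eta$. In particular, if no plaintext has probability above $2^{-h}$ and $C$ outputs $m-d$ bits, then
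\[
1-\delta\le a\,2^{-h}+b\,2^{-d}+\eta.
\]

\item[(b)] The time bounds are those of~\cite[Lemma~11]{Klinc}. That lemma expresses exhaustiveness by saying that a decoy is queried before the true value about half of the time. This form, too, follows from our argument (Corollary~\ref{cor:decoy}).

\item[(c)] The term $q/N$ is negligible for the parameters considered in~\cite{Klinc}: with $m=128$, $T=2^{80}$, and $\eps=2^{-40}$, it is at most $2^{-50}$ when $q\le T/4$. Appendix~\ref{app:examples} shows that a term of this order is needed in~(\ref{eq:exh}), and that the lemma in~\cite{Klinc} fails without a correction.
\end{itemize}

\section{Proof of Theorem~\protect\ref{thm:main}}
\label{sec:proof}

Assume that $(C,D)$ runs in time at most $T/4$. Consider three experiments. In each, $X$ is drawn from $\cP$ and $D$ is run on the input $C(Y)$. Here $\pi$ is a uniformly random permutation independent of $X$.

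\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Experiment & Oracles $\ENC,\DEC$ & Block $Y$\\ \hline\hline
REAL & $B_K,\ B_K^{-1}$ & $B_K(X)$\\ \hline
RP & $\pi,\ \pi^{-1}$ & $\pi(X)$\\ \hline
BLIND & $\pi,\ \pi^{-1}$ & uniform, independent of $(X,\pi)$\\ \hline
\end{tabular}
\end{center}

\smallskip
Call the queries $\ENC(X)$ and $\DEC(Y)$ \emph{hits}. We stop $D$ at its first hit and leave that query unanswered. The \emph{record} of an experiment consists of $X$, $Y$, and the sequence of queries and answers. A \emph{test} is a randomized algorithm $A$ that reads the record and accepts or rejects. We write $\Preal(A)$, $\Prp(A)$, and $\Pbl(A)$ for its acceptance probabilities.

\smallskip
\begin{lemma}
\label{lem:blind}
Every test $A$ that runs in time $T/2$ satisfies
$\Preal(A)\le\Pbl(A)+\eps+q/N$.
\end{lemma}
\smallskip

We deduce the theorem and then prove the lemma.

\begin{pf}{Proof of Theorem~\ref{thm:main}}
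Let $A$ accept when the record ends in a hit that is one of the first $a$ encryption queries or one of the first $b$ decryption queries. In REAL both hits would yield the same pair $(X,Y)$, so even an unstopped run contains at most one hit. Thus $\Preal(A)$ is the left side of~(\ref{eq:exh}).

In BLIND, fix $\pi$ and the coins of $D$. Let $U_c$ be the set of the first $a$ plaintexts, and $V_c$ the set of the first $b$ ciphertexts, that the unstopped decoder submits on input $c$. The test accepts only if $X\in U_{C(Y)}$ or $Y\in V_{C(Y)}$. Since $X$ is independent of $Y$, and $Y$ is uniform,
\begin{equation}
\Pr[X\in U_{C(Y)}]\le\alpha_a,\qquad
\Pr[Y\in V_{C(Y)}]=\frac1N\sum_c|V_c\cap C^{-1}(c)|\le\beta_b.
\label{eq:guess}
\end{equation}
Hence $\Pbl(A)\le\alpha_a+\beta_b$, and Lemma~\ref{lem:blind} gives~(\ref{eq:exh}).
\end{pf}

\begin{pf}{Proof of Lemma~\ref{lem:blind}}
Sampling $X$, asking for $Y=\ENC(X)$, running $(C,D)$, and applying $A$ take time at most $T$. The security of $B$ therefore gives
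\begin{equation}
\Preal(A)\le\Prp(A)+\eps.
\label{eq:sec}
\end{equation}

To compare RP with BLIND, fix the coins of $D$. Call a record \emph{clean} if none of its answered pairs has plaintext $X$ or ciphertext $Y$. In RP every record is clean, because such a pair would be $(X,Y)$, which only a hit can produce.

Let $v$ be a clean record that can occur in RP or in BLIND, with values $x,y$ and with $i\le q$ answered pairs. As $D$ is now deterministic, in both experiments the record equals $v$ exactly when
\[
X=x,\qquad \pi\text{ agrees with the $i$ pairs},\qquad\text{and}\qquad Y=y.
\]
The first two conditions have the same joint probability in both experiments. Given them, the third has probability $1/N$ in BLIND. In RP it has probability $1/(N-i)$, since $\pi(x)$ is uniform on the $N-i$ unused ciphertexts and $y$ is one of them. Therefore
\begin{equation}
\Pbl(v)=(1-i/N)\,\Prp(v).
\label{eq:ratio}
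\end{equation}
Multiply by the probability that $A$ accepts $v$, sum over the clean records, and average over the coins. This gives $\Pbl(A)\ge(1-q/N)\Prp(A)\ge\Prp(A)-q/N$, which together with~(\ref{eq:sec}) proves the lemma.
\end{pf}

The proof is complete. The next two remarks give variants of the conclusion.

\medskip
\noindent\textbf{Remark 1.}
If only the total number of queries matters, the term $q/N$ can be dropped. Apply~(\ref{eq:guess}) to the plaintexts and ciphertexts of all the pairs of the unstopped run. It shows that, with probability at least $1-\alpha_q-\beta_q$, the record in BLIND is clean and has no hit. By~(\ref{eq:ratio}) each such record is at least as likely in RP. Hence~(\ref{eq:sec}) gives
\[
1-\delta\le\alpha_q+\beta_q+\eps.
\]
So, for every $q$, one of $\alpha_q$ and $\beta_q$ is at least $(1-\delta-\eps)/2$.

\medskip
\noindent\textbf{Remark 2.}
The quantity $\beta_b$ refers to a uniform ciphertext, but $D$ can also be compared with strategy~2 applied to $B$ itself. Given $c$, run $D$ against a random permutation simulated by a table (which we count as bookkeeping). Enumerate $C^{-1}(c)$ starting with those of its elements that $D$ asked to decrypt, in the order asked. This reaches $Y$ within $b$ steps whenever $Y$ is among the first $b$ simulated decryption queries. For uniform $Y$, the latter event has probability at least $\Pbl(A)$, where $A$ is the test in the proof of the theorem with $a=0$. The event is decided by one run of $(C,D)$, so replacing the uniform block $\pi(X)$ with $B_K(X)$ changes its probability by at most $\eps$. Thus the decryption queries of $D$ outperform this instance of strategy~2 by at most $\eta+\eps$.

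\section{Conclusion}
\label{sec:concl}

We gave a short proof that feasible generic compression in ECB mode is exhaustive. Until it queries the true plaintext or ciphertext, a decoder is indistinguishable from one that guesses blindly, and the only calculation needed to see this is the ratio~(\ref{eq:ratio}). As in~\cite{Klinc}, the result does not address schemes that exploit the internal structure of a particular cipher.

\appendices

\section{The Formulation with Decoys}
\label{app:decoy}

We keep the hypotheses and notation of Section~\ref{sec:proof}. As in~\cite[Lemma~11]{Klinc}, assume also that $C^{-1}(C(Y))$ can be sampled uniformly in time $T/4$. Using fresh coins, draw $Y'$ from this set and $X'$ from $\cP$. Call the queries $\ENC(X')$ and $\DEC(Y')$ \emph{decoys}, and call a query \emph{marked} if it is a hit or a decoy. A query may be both, in which case it counts as a decoy.

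\smallskip
\begin{corollary}
\label{cor:decoy}
Suppose that the record in REAL contains a marked query with probability $s>0$. Given that it does, the first marked query is a decoy with probability at least $1/2-\eta/s$. The same holds if only encryption queries, or only decryption queries, are marked.
\end{corollary}
\smallskip

With both oracles counted, every correct run contains a marked query. Then $s\ge1-\delta$, and we obtain the bound $1/2-\eta/(1-\delta)$ of~\cite{Klinc}, with $\eta$ in place of $\eps$. The same bound holds for a single oracle if the decoder makes all its hits on that oracle. The test used below is the distinguisher of~\cite{Klinc}.

\begin{pf}{Proof}
Let $L$ be the event that the first marked query is a decoy, and $W$ the event that it exists and is not a decoy. Let $A$ draw $X'$ and $Y'$, accept on $W$, reject on $L$, and otherwise toss a fair coin. It accepts with probability $\frac12+\frac12(\Pr[W]-\Pr[L])$.

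In BLIND, exchanging $(X,Y)$ with $(X',Y')$ preserves the joint distribution and the unstopped run of $D$, and it maps $W$ into $L$. Hence $\Pbl(A)\le1/2$. By Lemma~\ref{lem:blind}, $\Pr[W]-\Pr[L]\le2\eta$ in REAL. As $\Pr[W]+\Pr[L]=s$, we get $\Pr[L]/s\ge1/2-\eta/s$. For a single oracle, exchange only $X$ with $X'$, or only $Y$ with $Y'$.
\end{pf}

\section{Two Examples}
\label{app:examples}

Apart from making ties explicit, Corollary~\ref{cor:decoy} differs from the wording of~\cite[Lemma~11]{Klinc} in two ways. It has the term $q/N$, and it conditions on a marked query rather than on a particular hit. Both changes are needed, and neither affects the qualitative theorem.

In the examples, $B$ is the family of all permutations, so that $\eps=0$. The function $C$ is the identity, $\cP$ is uniform on a set $S$ of $M$ blocks, and $\delta=0$.

\subsection{The Additive Term}

Let $D$ decrypt $k$ ciphertexts other than $Y$ and discard the resulting plaintexts. It then encrypts the remaining elements of $S$ in random order until it obtains $Y$. Each element of $S$ other than $X$ is discarded with probability $\rho=k/(N-1)$.

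For $M=2$ we may take $q=k+2$. The first encryption query is $X$ with probability $1/2+\rho/2$, whereas $\alpha_1=1/2$. Thus~(\ref{eq:exh}) requires $\eta\ge(q-2)/(2N)$.

For general $M$, the decoder always asks for $\ENC(X)$. It asks for $\ENC(X')$ no later with probability
\[
\frac1M+\Big(1-\frac1M\Big)\frac{1-\rho}{2}=\frac12-\frac{(M-1)\rho-1}{2M}.
\]
This is below $1/2$ once $(M-1)k>N-1$, although $\eps=0$.

\subsection{The Conditioning}

Let $D$ encrypt one fixed $x_0\in S$ and, if the answer is not $Y$, decrypt $Y$. It asks for $\ENC(X)$ exactly when $X=x_0$. Conditioned on this event, it asks for $\ENC(X')$ no later with probability only $1/M$. No bound near $1/2$ can therefore hold conditionally on a particular hit.

\begin{thebibliography}{9}

\bibitem{Johnson}
M.~Johnson, P.~Ishwar, V.~Prabhakaran, D.~Schonberg, and K.~Ramchandran, ``On compressing encrypted data,'' \emph{IEEE Trans. Signal Process.}, vol.~52, no.~10, pp.~2992--3006, 2004.

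\bibitem{SW}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.

\bibitem{Klinc}
D.~Klinc, C.~Hazay, A.~Jagmohan, H.~Krawczyk, and T.~Rabin, ``On compression of data encrypted with block ciphers,'' arXiv:1009.1759, 2010. Journal version: \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11, 2012.

\bibitem{Patarin}
J.~Patarin, ``The `coefficients H' technique,'' in \emph{Selected Areas in Cryptography (SAC 2008)}, LNCS 5381, pp.~328--345.

\bibitem{CS}
S.~Chen and J.~Steinberger, ``Tight security bounds for key-alternating ciphers,'' in \emph{Proc. EUROCRYPT}, 2014.

\bibitem{CHLYY}
A.~Cojocaru, M.~Hhan, Q.~Liu, T.~Yamakawa, and A.~Yun, ``Quantum lifting for invertible permutations and ideal ciphers,'' arXiv:2504.18188, 2025.

\bibitem{Massey}
J.~L. Massey, ``Guessing and entropy,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 1994, p.~204.

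\end{thebibliography}
\end{document}
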